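\documentclass[pra,a4paper,aps,twocolumn,10pt]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,mathtools,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Phase symmetry and the recurrences of multiparticle interference\\ in arbitrary bosonic Gaussian transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fock-state transition probabilities of a beam splitter and of a two-mode squeezer obey linear recurrences with constant coefficients, in which interference appears as a term of negative sign. Similar recurrences are known for all passive interferometers and for single-mode phase-insensitive channels. We determine every recurrence of this kind, for every bosonic Gaussian channel on any number of modes. A nontrivial one exists if and only if the channel has a continuous phase symmetry. Each independent symmetry supplies one determinantal recurrence, and these generate all others. It follows that the known two-mode recurrences are the shortest possible, and that a generic $N$-mode interferometer requires $\binom{2N}{N}$ terms. A generic Bogoliubov transformation admits none at all. We show that it obeys instead a recurrence whose coefficients are signed fermionic transition probabilities, weighted by a factor linear in one photon number. This relation holds for all Bogoliubov transformations and thus extends boson--fermion complementarity to arbitrary squeezing.
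\end{abstract}

\maketitle

\section{Introduction}

The interference of identical particles underlies much of photonic quantum technology. Its simplest instance is the Hong-Ou-Mandel (HOM) effect, in which two photons meeting at a balanced beam splitter always leave together~\cite{HOM}. With more photons and more modes, it gives rise to suppression laws~\cite{Dittel,Bezerra} and to sampling problems that are believed to be classically hard~\cite{AA,GBS}. It also occurs in active devices, which create and annihilate photon pairs~\cite{PNAS}.

Interference is normally described by adding amplitudes. Jabbour and Cerf found that it can also be described by adding probabilities~\cite{JC21}. They showed that each transition probability of a beam splitter (BS) or a two-mode squeezer (TMS) is a fixed linear combination of five probabilities with fewer photons, one of which carries a minus sign. This result was extended to single-mode phase-covariant and phase-contravariant channels~\cite{Ladder}, to passive $N$-mode interferometers~\cite{JC26}, and to partially distinguishable particles in such interferometers~\cite{Robbio}. In the last two cases the coefficients are fermionic transition probabilities, a fact named boson--fermion complementarity. Networks of nondegenerate amplifiers can be mapped to passive ones by partial time reversal~\cite{PNAS,Zheng}. Reference~\cite{JC21} anticipated an extension to all multimode Bogoliubov transformations. To our knowledge, it has remained open whether these obey such recurrences, and whether the known recurrences can be shortened.

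In this paper, we answer both questions for all Gaussian channels, allowing any squeezing, loss, noise and displacement. Our main result (Theorem~\ref{theo:class}) lists all linear recurrences with constant coefficients that the transition probabilities obey. They are generated by one recurrence for each independent phase symmetry of the channel. Without such a symmetry there is none, even if the recurrence is only required to hold at large photon numbers. For example, a BS followed by a TMS on the same two modes has no recurrence with constant coefficients, although each component has one. What survives for every Bogoliubov transformation is a boson--fermion complementarity whose weights are linear in one photon number (Theorem~\ref{theo:general}).

We start, as in Ref.~\cite{JC21}, from the generating function of the probabilities. Its closed form is a version of the known hafnian master theorems~\cite{Kocharovsky,Bulmer}. The matrix that enters it also governs the known recurrences for Fock \textit{amplitudes} and density-matrix elements~\cite{Miatto,Yao}, which do not close on the probabilities. The generating function contains the square root of a determinant. Our key step is to prove that, for an indecomposable channel, a single repeated factor in this determinant forces the matrix to have a phase symmetry.

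Finally, we prove that the recurrences are optimal (Theorem~\ref{theo:short}). Those of Refs.~\cite{JC21,JC26} have the fewest terms possible for an indecomposable device. When such a device has no symmetry, the recurrence of Theorem~\ref{theo:general} generates all others of its type.

\section{Model and derivations}

\subsection{Gaussian unitaries and channels}

We write $\hat a=(\hat q+i\hat p)/\sqrt2$ for each mode and normalize covariance matrices so that the vacuum has $\sigma=\id$. A Gaussian channel $\Phi$ from $N$ to $N'$ modes acts on the mean vector $r$ and on the covariance matrix as~\cite{Weedbrook,Serafini}
\begin{equation}
r\mapsto Xr+d,\qquad \sigma\mapsto X\sigma X^T+Y,
\end{equation}
where $Y=Y^T\ge0$. Gaussian states are included as the case $N=0$. A Bogoliubov transformation is a unitary $U$ with
\begin{equation}\label{eq:bogo}
U^\dagger\hat a_sU=\sum_{t=1}^N\big(\alpha_{st}\,\hat a_t+\beta_{st}\,\hat a_t^\dagger\big).
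\end{equation}
It corresponds to $N'=N$, $Y=0$, $d=0$ and $X$ symplectic.

It is convenient to treat inputs and outputs alike. We call each of the $M=N+N'$ input or output modes a \textit{port}, and collect all photon numbers in $\bn=(\bn_\inn,\bn_\out)\in\mathbb{N}_0^M$. The transition probabilities are
\begin{equation}
P_\bn\coloneqq\bra{\bn_\out}\Phi\big(\proj{\bn_\inn}\big)\ket{\bn_\out},
\end{equation}
with $P_\bn=0$ whenever $\bn$ has a negative entry.

\subsection{Generating functions}

We attach a variable $v_s$ to each port and consider the generating function (GF) $f(\bv)\coloneqq\sum_\bn P_\bn\bv^\bn$, where $\bv^\bn=\prod_sv_s^{n_s}$. Define the $2N'\times2M$ matrix $L\coloneqq(-X\;\;\id)$ and
\begin{equation}\label{eq:H}
\begin{gathered}
\Sigma\coloneqq Y+LL^T,\qquad \gamma\coloneqq\sqrt2\,L^T\Sigma^{-1}d,\\
H\coloneqq\id-2L^T\Sigma^{-1}L .
\end{gathered}
\end{equation}
The matrix $H$ is real and symmetric. It consists of $2\times2$ blocks $H_{st}$ labeled by ports, and $\gamma$ consists of two-component vectors $\gamma_s$. With $V\coloneqq\bigoplus_sv_s\id_2$, we have
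\begin{equation}\label{eq:GF}
\begin{gathered}
f=P_\bz\,\Delta^{-1/2}e^{E},\\
\Delta\coloneqq\det(\id-VH),\quad E\coloneqq\gamma^TV(\id-HV)^{-1}\gamma .
\end{gathered}
\end{equation}
This is the channel version of the formula for Gaussian states in Refs.~\cite{Kocharovsky,Bulmer}. We derive it in Sec.~A of the Supplemental Material (SM). The polynomial $\Delta=\sum_\bk D_\bk\bv^\bk$ has constant term $1$ and degree at most two in each variable.

For a Bogoliubov transformation, $P_\bz=1/|\det\alpha|$, and $H$ is equivalent to the $2N\times2N$ matrix
\begin{equation}\label{eq:A}
A=\begin{pmatrix}-(\alpha^*)^{-1}\beta^*&(\alpha^*)^{-1}\\ (\alpha^\dagger)^{-1}&\beta(\alpha^*)^{-1}\end{pmatrix},
\end{equation}
familiar from the Bargmann representation~\cite{Miatto,Yao}. It is symmetric and unitary, so it defines a passive interferometer with $2N$ modes. For $\bj,\bk\in\{0,1\}^{2N}$, let $A_{\bk,\bj}$ be the submatrix with rows selected by $\bk$ and columns selected by $\bj$, and let $|\bj|=\sum_sj_s$. \textit{Fermions} cross this interferometer from pattern $\bj$ to pattern $\bk$ with probability
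\begin{equation}
F^{(\bj)}_\bk\coloneqq|\det A_{\bk,\bj}|^2,
\end{equation}
taken to be $0$ if $|\bj|\ne|\bk|$ and $1$ if $\bj=\bk=\bz$. In Sec.~B of the SM we show that
\begin{equation}\label{eq:DeltaF}
\Delta=\sum_{\bj,\bk}(-1)^{|\bj|}F^{(\bj)}_\bk\,\bv^{\bj+\bk}.
\end{equation}

\subsection{Multiphoton transition probabilities}

We first give a recurrence that requires no symmetry.

\begin{theo}\label{theo:general}
For every Gaussian channel with $d=0$, every $\bn$ and every port $s$,
\begin{equation}\label{eq:recChannel}
\sum_{\bk\in\{0,1,2\}^M}(2n_s-k_s)\,D_\bk\,P_{\bn-\bk}=0 .
\end{equation}
For every Bogoliubov transformation, this reads
\begin{equation}\label{eq:recBogo}
\sum_{\bj,\bk\in\{0,1\}^{2N}}(-1)^{|\bj|}\,(n_s-j_s)\,F^{(\bj)}_\bk\,P_{\bn-\bj-\bk}=0 .
\end{equation}
These relations determine all $P_\bn$ from $P_\bz$.
\end{theo}

\textit{Proof.} We use the classical method for expanding a power of a series~\cite{Knuth}. Let $\theta_s\coloneqq v_s\partial_s$ with $\partial_s\coloneqq\partial/\partial v_s$. Since $E=0$, Eq.~\eqref{eq:GF} gives
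\begin{equation}\label{eq:ode}
2\Delta\,\theta_sf+(\theta_s\Delta)f=0 .
\end{equation}
The coefficient of $\bv^\bn$ is $\sum_\bk[2(n_s-k_s)+k_s]D_\bk P_{\bn-\bk}$, which proves Eq.~\eqref{eq:recChannel}. Inserting Eq.~\eqref{eq:DeltaF} produces the weight $2n_s-j_s-k_s$. As $A=A^T$, we have $F^{(\bj)}_\bk=F^{(\bk)}_\bj$, so $k_s$ may be replaced by $j_s$ in the sum. This gives Eq.~\eqref{eq:recBogo}. If $\bn\ne\bz$, any $s$ with $n_s>0$ yields $P_\bn$ in terms of probabilities with fewer photons.~$\square$

A displacement is handled in the same way. One replaces Eq.~\eqref{eq:ode} by $2\Delta^2\theta_sf=(2\Delta^2\theta_sE-\Delta\theta_s\Delta)f$, whose coefficients are polynomials because $\Delta E$ is one.

The simplest case outside the earlier results is the single-mode squeezer, with $\alpha=\cosh r$ and $\beta=\sinh r$. Put $\lambda=\tanh^2r$ and $\bar\lambda=1-\lambda$. Then $A$ describes a two-mode beam splitter for fermions, with $|A_{11}|^2=|A_{22}|^2=\lambda$. Let $T^{(i)}_n$ be the probability that $i$ photons turn into $n$. Equation~\eqref{eq:recBogo} for the output port becomes
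\begin{align}
n\,T^{(i)}_n={}&\lambda n\,T^{(i-2)}_n+\lambda(n-1)\,T^{(i)}_{n-2}\nonumber\\
&+\bar\lambda(2n-1)\,T^{(i-1)}_{n-1}-(n-1)\,T^{(i-2)}_{n-2}.\label{eq:squeezer}
\end{align}
The first three terms describe the annihilation of a pair, the creation of a pair and the transmission of a photon. The last is an interference term like the one in Ref.~\cite{JC21}. In units of $T^{(0)}_0$, we have $T^{(1)}_1=\bar\lambda$ and $T^{(0)}_2=T^{(2)}_0=\lambda/2$, hence
\begin{equation}
2\,T^{(2)}_2=\lambda^2+\tfrac12\lambda^2+3\bar\lambda^2-1=2\big(1-\tfrac32\lambda\big)^2 .
\end{equation}
The HOM-like zero of $\bra2U\ket2$ at $\lambda=2/3$ thus appears as a cancellation of probabilities.

\subsection{Phase symmetries}

The coefficients of Eq.~\eqref{eq:squeezer} depend on the photon number, unlike those of the BS and the TMS. The difference is one of symmetry. For $\kappa\in\mathbb{R}^M$, let $\hat C_\inn$ and $\hat C_\out$ be the sums of $\kappa_s\hat a_s^\dagger\hat a_s$ over the input and the output ports. We call $\kappa\neq0$ a \textit{phase symmetry} if, for all $\rho$ and all real $\varphi$,
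\begin{equation}\label{eq:cov}
\Phi\big(e^{-i\varphi\hat C_\inn}\rho\,e^{i\varphi\hat C_\inn}\big)=e^{-i\varphi\hat C_\out}\Phi(\rho)\,e^{i\varphi\hat C_\out}.
\end{equation}
For a unitary this is a conservation law, such as that of the total photon number in a BS or of the photon number difference in a TMS. Equation~\eqref{eq:cov} is equivalent to (SM, Sec.~A)
\begin{equation}\label{eq:J}
JH=HJ,\quad J\gamma=0,\quad\text{where }J\coloneqq\bigoplus_s\kappa_s\epsilon
\end{equation}
and $\epsilon=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$.

Join two distinct ports by an edge whenever $H_{st}\ne0$. The connected components $\cC$ of this graph are the finest tensor factors of $\Phi$ (SM, Sec.~A), and we call $\Phi$ \textit{indecomposable} if there is only one. The GF factorizes as
\begin{equation}\label{eq:factor}
f=P_\bz\prod_\cC g_\cC,\qquad g_\cC=\Delta_\cC^{-1/2}e^{E_\cC},
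\end{equation}
where a set of ports used as a subscript means that all other variables are set to zero.

Conditions~\eqref{eq:J} also decouple over the components. On an edge they give $\kappa_s\epsilon H_{st}=\kappa_tH_{st}\epsilon$, so $|\kappa_s|=|\kappa_t|$ and $\kappa_s$ determines $\kappa_t$. A component therefore supports at most one phase symmetry up to scale, and it can be normalized to $\kappa_s=\pm1$ for all $s\in\cC$. When it exists, we call $\cC$ \textit{symmetric}. The number of symmetric components is the number of independent phase symmetries.

On a symmetric component, $J^2=-\id$, so $\gamma$ vanishes. Moreover, $H$ is complex linear in the coordinates $q_s+i\kappa_sp_s$, where it acts as a Hermitian matrix $K_\cC$ with one row per port. Define
\begin{equation}\label{eq:Q}
Q_\cC\coloneqq\det\big(\id-\mathrm{diag}(v_s)_{s\in\cC}\,K_\cC\big).
\end{equation}
This polynomial is multi-affine, that is, of degree at most one in each variable. Its coefficients are signed principal minors of $K_\cC$ and are real. The real determinant of a complex-linear map is the squared modulus of its complex determinant. Hence
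\begin{equation}\label{eq:square}
\Delta_\cC=Q_\cC^2,\qquad g_\cC=1/Q_\cC .
\end{equation}

Consider in particular an indecomposable Bogoliubov transformation with a phase symmetry. Let $\cS_+$ consist of the inputs with $\kappa_s=1$ and the outputs with $\kappa_s=-1$, and let $\cS_-$ consist of the other ports. Then $A$ only couples $\cS_+$ to $\cS_-$, through an $N\times N$ unitary block $W$, and the identity $Qf=P_\bz$ becomes (SM, Sec.~B)
\begin{equation}\label{eq:recSym}
\sum_{\bj\subseteq\cS_+,\,\bk\subseteq\cS_-}(-1)^{|\bj|}\,|\det W_{\bk,\bj}|^2\,P_{\bn-\bj-\bk}=P_\bz\,\delta_{\bn,\bz},
\end{equation}
where patterns are identified with their supports. For a passive interferometer, $W=\alpha$ and this is the complementarity relation of Ref.~\cite{JC26}. For the BS and the TMS it gives the two theorems of Ref.~\cite{JC21}. For a network of amplifiers, $W$ is the partially time-reversed interferometer of Refs.~\cite{PNAS,Zheng}.

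\subsection{Recurrences with constant coefficients}

We now show that nothing else produces constant coefficients. We say that a complex polynomial $R=\sum_\bk r_\bk\bv^\bk$ is a \textit{constant recurrence} of $\Phi$ if there is an $m$ such that
\begin{equation}\label{eq:defrec}
\sum_\bk r_\bk\,P_{\bn-\bk}=0\quad\text{whenever }\min_sn_s\ge m .
\end{equation}
This is a weak requirement. The order is arbitrary, and the relation may fail whenever any one port holds few photons.

\begin{theo}\label{theo:class}
Let $\Phi$ be any Gaussian channel. A polynomial $R$ is a constant recurrence of $\Phi$ if and only if
\begin{equation}\label{eq:ideal}
R=\sum_{\cC\ \mathrm{symmetric}}R_\cC\,Q_\cC
\end{equation}
for some polynomials $R_\cC(\bv)$. In particular, $\Phi$ has a nonzero constant recurrence if and only if it has a phase symmetry.
\end{theo}

The proof rests on two lemmas. Both concern a single component, whose subscript we omit.

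\begin{lem}\label{lem:factor}
Let the graph of $H$ be connected and $H\ne0$. Then $\Delta$ depends on every variable, and exactly one of the following holds.

(a) There are signs $\kappa_s=\pm1$ with $JH=HJ$, and $\Delta=Q^2$ with $Q$ irreducible.

(b) There are no such signs, and $\Delta$ has no repeated irreducible factor.
\end{lem}

\textit{Proof.} In $\ln\Delta=-\sum_{\ell\ge1}\mathrm{Tr}[(VH)^\ell]/\ell$, the coefficient of $v_sv_t$ for $s\ne t$ is
\begin{equation}\label{eq:edge}
-\mathrm{Tr}\big[H_{st}H_{st}^T\big],
\end{equation}
which is nonzero exactly on the edges. So $\Delta$ depends on every variable if there are at least two ports. With one port, it does so because $H$ has a nonzero eigenvalue.

Suppose that $u^2$ divides $\Delta$, with $u$ irreducible and $u(\bz)=1$. Since $\Delta$ has degree at most two in each variable, $u$ and $\Delta/u^2$ have no variable in common. By Eq.~\eqref{eq:edge}, no edge leaves the set of variables of $u$. By connectedness, this set contains all ports, so $\Delta=u^2$.

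If the signs exist, the argument leading to Eq.~\eqref{eq:square} gives $\Delta=Q^2$, and the previous paragraph shows that $Q$ is irreducible. It remains to construct the signs when $\Delta$ is a square.

In that case $\Delta_\cS$ is a square for every set of ports $\cS$. We use the following fact three times:
\begin{quote}
If $\Delta_\cS=u_1u_2$, where $u_1$ and $u_2$ are multi-affine with constant term $1$, then $u_1=u_2$.
\end{quote}
Indeed, a multi-affine polynomial has no repeated factor, so each irreducible factor of one must divide the other. We are also free to make an orthogonal change of basis at each port, since this commutes with $V$.

\textit{One port.} If $H_{ss}$ has eigenvalues $h$ and $h'$, then $\Delta_{\{s\}}=(1-hv_s)(1-h'v_s)$. Hence $h=h'$, and we write $H_{ss}=h_s\id_2$.

\textit{Two ports.} Let $w_1,w_2$ be the singular values of $H_{st}$. In bases where $H_{st}$ is diagonal,
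\begin{equation}
\Delta_{\{s,t\}}=\prod_{a=1}^2\big[(1-h_sv_s)(1-h_tv_t)-w_a^2v_sv_t\big].
\end{equation}
Hence $w_1=w_2$. On every edge, therefore, $H_{st}=w_{st}O_{st}$ with $w_{st}>0$ and $O_{st}$ orthogonal. We give this edge the sign $\det O_{st}$.

\textit{Cycles.} Suppose that the product of the signs around some cycle is $-1$. Let $\cS$ be the set of ports of a shortest such cycle. It has no chord, because a chord would split it into two shorter cycles, one of them negative. By changing bases successively along the cycle, we turn $O_{st}$ into $\id_2$ on all edges but the last. The last one then carries a reflection, which a common rotation of all ports turns into $\mathrm{diag}(1,-1)$. The restriction of $H$ to $\cS$ thus splits into two real symmetric matrices $K_+$ and $K_-$, each with one row per port, which differ only in the sign of the last edge.

Accordingly, $\Delta_\cS=u_+u_-$ with $u_\pm=\det(\id-\mathrm{diag}(v_s)K_\pm)$ multi-affine. In the expansion of these determinants, only the two permutations that run around the whole cycle are sensitive to this sign. Therefore
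\begin{equation}
u_+-u_-=-4\prod_{\text{edges of }\cS}w_{st}\,\prod_{s\in\cS}v_s\ne0,
\end{equation}
a contradiction.

All cycles are thus positive. As in Harary's theorem on signed graphs~\cite{Harary}, we may then define $\kappa_s$ as the product of the signs along any path from a fixed port to $s$. This gives $\kappa_s\kappa_t=\det O_{st}$ on every edge. Since $\epsilon O=(\det O)\,O\epsilon$ for every orthogonal $2\times2$ matrix, we get $\kappa_s\epsilon H_{st}=\kappa_tH_{st}\epsilon$. The diagonal blocks are scalar, so $JH=HJ$.~$\square$

\begin{lem}\label{lem:inj}
Let the component be nonsymmetric, with $g=\Delta^{-1/2}e^E$. For every nonzero rational function $R$ and every port $s$, we have $\partial_s(Rg)=\tilde Rg$ with $\tilde R$ rational and nonzero.
\end{lem}

\textit{Proof.} Differentiation gives
\begin{equation}\label{eq:logder}
\frac{\tilde R}{R}=\frac{\partial_sR}{R}-\frac{\partial_s\Delta}{2\Delta}+\partial_sE ,
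\end{equation}
which is rational. Suppose that it vanishes. Expand it in partial fractions in $v_s$, over the algebraic closure of the field of rational functions of the other variables. The first two terms add up to
\begin{equation}
\sum_c\frac{\mathrm{ord}_cR-\frac12\mathrm{ord}_c\Delta}{v_s-c},
\end{equation}
where $\mathrm{ord}_c$ is the order of vanishing at $v_s=c$. The third term is the derivative of a rational function, so its residues are zero. All the numerators above must then vanish. We conclude that every root of $\Delta$ in $v_s$ has even multiplicity, and that $\partial_sE=0$.

In case (b) of Lemma~\ref{lem:factor}, $\Delta$ depends on $v_s$ and has no repeated factor. By Gauss's lemma, its roots in $v_s$ are simple, which is a contradiction.

Otherwise we are in case (a), or $H=0$. Some $J$ with $J^2=-\id$ then commutes with $H$. Each block $H_{st}$ on an edge acts as a nonzero complex number and is invertible. Since the component is not symmetric, $\gamma\ne0$. For small real $\bv$, differentiating $E$ gives
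\begin{equation}
\partial_sE=\|\psi_s\|^2,\qquad\psi\coloneqq\sum_{\ell\ge0}(HV)^\ell\gamma .
\end{equation}
Take a shortest path $s=s_0,s_1,\dots,s_\ell$ to a port with $\gamma_{s_\ell}\ne0$. Since $s_a$ is at distance $a$ from $s$, this path is the only walk that contributes to the monomial $v_{s_1}\cdots v_{s_\ell}$ in $\psi_s$. Its coefficient is $H_{s_0s_1}\cdots H_{s_{\ell-1}s_\ell}\gamma_{s_\ell}\ne0$. So $\partial_sE\ne0$, again a contradiction.~$\square$

\textit{Proof of Theorem~\ref{theo:class}.} The sum in Eq.~\eqref{eq:defrec} is the coefficient of $\bv^\bn$ in $Rf$. With $\partial\coloneqq\prod_s\partial_s$, Eq.~\eqref{eq:defrec} is therefore equivalent to $\partial^m(Rf)=0$. By Eqs.~\eqref{eq:factor} and~\eqref{eq:square}, $R_\cC Q_\cC f$ is a polynomial in the variables of $\cC$. Every $R$ of the form~\eqref{eq:ideal} is thus a constant recurrence.

For the converse, put $\partial_\cC\coloneqq\prod_{s\in\cC}\partial_s$. Let $I_\cC$ be the space of polynomials $R$ in the variables of $\cC$ such that $\partial_\cC^m(Rg_\cC)=0$ for some $m$. If $\cC$ is not symmetric, repeated use of Lemma~\ref{lem:inj} gives $I_\cC=\{0\}$.

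If $\cC$ is symmetric, we claim that $I_\cC$ consists of the multiples of $Q=Q_\cC$. This is trivial if $Q=1$. Otherwise, by Lemma~\ref{lem:factor}, $Q$ is irreducible and depends on every $v_s$ with $s\in\cC$, so it does not divide $\partial_sQ$. If $Q$ does not divide $R$ and $a\ge1$, then it does not divide the numerator of
\begin{equation}
\partial_s\frac{R}{Q^a}=\frac{Q\,\partial_sR-aR\,\partial_sQ}{Q^{a+1}} .
\end{equation}
By induction, no derivative of $R/Q$ vanishes, which proves the claim.

For each $\cC$, choose a basis $\{e_{\cC,a}\}_a$ of a complement of $I_\cC$ among the polynomials in the variables of $\cC$. Up to a term of the form~\eqref{eq:ideal}, any polynomial $R$ is a finite sum $\sum_{\mathbf a}c_{\mathbf a}\prod_\cC e_{\cC,a_\cC}$. If $R$ is a constant recurrence, then for some $m$
\begin{equation}
\sum_{\mathbf a}c_{\mathbf a}\prod_\cC\partial_\cC^m\big(e_{\cC,a_\cC}\,g_\cC\big)=0 .
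\end{equation}
For fixed $\cC$, the series $\partial_\cC^m(e_{\cC,a}g_\cC)$ are linearly independent by the definition of $I_\cC$. Products of independent families in disjoint variables are independent. Hence all $c_{\mathbf a}$ vanish.~$\square$

For a Bogoliubov transformation, the criterion can be read directly from Eq.~\eqref{eq:bogo}. A phase symmetry is a nonzero $\kappa$ such that, for each output $s$ and input $t$,
\begin{equation}
\alpha_{st}\ne0\Rightarrow\kappa_s=\kappa_t,\qquad\beta_{st}\ne0\Rightarrow\kappa_s=-\kappa_t .
\end{equation}
If $\alpha$ has no zero entry and $\beta\ne0$, these conditions force $\kappa=0$. A generic Bogoliubov transformation therefore has no nonzero constant recurrence. Neither does the single-mode squeezer, so the photon numbers cannot be removed from the coefficients of Eq.~\eqref{eq:squeezer}, at any order. The same holds for a BS of transmittance $0<\eta<1$ followed by a TMS of any gain above one on the same two modes.

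Loss and noise, by contrast, preserve the existence of a constant recurrence as long as they respect a phase symmetry. The recurrence of Ref.~\cite{Ladder} is the case of two ports.

\subsection{Shortest recurrences}

Theorem~\ref{theo:class} leaves open whether a multiple of $Q$ could have fewer terms than $Q$ itself. It cannot, and Theorem~\ref{theo:general} is minimal in a related sense.

\begin{theo}\label{theo:short}
Let $\Phi$ be indecomposable.

(i) If $\Phi$ has a phase symmetry, every nonzero constant recurrence has at least as many terms as $Q$.

(ii) Let $\Phi$ be a Bogoliubov transformation without phase symmetry, and fix a port $s$. Every finite relation $\sum_\bk(a_\bk n_s+b_\bk)P_{\bn-\bk}=0$ that holds for all sufficiently large $\min_tn_t$ is a linear combination of translates of Eq.~\eqref{eq:recBogo} for this port.
\end{theo}

\textit{Proof.} For (i), we use an argument on extreme monomials that goes back to Ostrowski~\cite{Ostrowski}. By Theorem~\ref{theo:class}, the recurrence is $R'Q$ with $R'\ne0$. Each exponent $\bk$ of $Q$ is a vertex of the unit cube. We can thus choose a linear form $\omega$ that is maximized on the cube only at $\bk$. After a small perturbation, $\omega$ is also maximized at a single exponent $\bk'$ of $R'$. Any other pair $(\bl,\bl')$ of exponents of $Q$ and $R'$ has $\omega(\bl+\bl')<\omega(\bk+\bk')$. So $\bk+\bk'$ arises from exactly one pair. It therefore occurs in $R'Q$, and different $\bk$ give different exponents. Part (ii) is proven in Sec.~C of the SM.~$\square$

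The number of terms in Eq.~\eqref{eq:recSym} is the number of nonzero minors of $W$. If no minor vanishes, as is the case for almost every interferometer, the shortest constant recurrence has exactly
\begin{equation}
\sum_{\ell=0}^N\binom N\ell^2=\binom{2N}{N}
\end{equation}
terms. For $N=2$ this equals six, so the recurrences of Ref.~\cite{JC21}, which express one probability through five others, cannot be shortened. (That work eliminates one photon number by the conservation law. Restoring it does not change the number of terms.) Distinguishable photons need only $N+1$ terms, obtained by conditioning on the exit port of one photon. Indistinguishability thus makes the shortest constant recurrence exponentially longer.

This bound does not extend to coefficients that depend on $\bn$. For instance, every Bogoliubov transformation obeys the short sum rule (SM, Sec.~D)
\begin{equation}\label{eq:sumrule}
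\sum_{s=1}^{2N}(n_s+1)\,P_{\bn+\mathbf e_s}=\sum_{s=1}^{2N}n_s\,P_{\bn-\mathbf e_s},
\end{equation}
where $\mathbf e_s$ is the unit vector of port $s$. Unlike Eq.~\eqref{eq:recBogo}, it contains no information on the transformation and cannot determine the probabilities.

\section{Conclusion and outlook}

We have found all linear recurrences with constant coefficients for the transition probabilities of bosonic Gaussian channels. They exist exactly when the channel has a phase symmetry, and they are generated by the determinants $Q_\cC$. This identifies the common origin of the recurrences of Refs.~\cite{JC21,Ladder,JC26}, shows that they are optimal, and rules out their extension in the same form to general Bogoliubov transformations. The description of interference by signed probabilities nevertheless holds in full generality, in the form of Eq.~\eqref{eq:recBogo}. There, the partner of an active bosonic device with $N$ modes is a passive fermionic interferometer with $2N$ modes.

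The existence results carry over to partially distinguishable photons. One treats the internal modes as separate ports, sets $v_s=0$ on the unused inputs, and identifies the variables of outputs that share a detector. The GF keeps the form~\eqref{eq:GF}, so Eq.~\eqref{eq:recChannel} holds for the resulting polynomial $\Delta$, with a larger range of $\bk$. For a passive interferometer, $Q$ becomes the determinant used in Ref.~\cite{Robbio}. Our converse, however, assumes that every mode is resolved, since Lemma~\ref{lem:factor} uses that $\Delta$ is at most quadratic in each variable. Classifying the recurrences for coarse-grained detection remains open. So does finding the shortest recurrences with polynomial coefficients that determine the probabilities.

\onecolumngrid

\section*{Supplemental Material}

Section~A derives the GF of a Gaussian channel and expresses its symmetries and tensor factors in terms of $H$. Section~B specializes to Bogoliubov transformations and obtains the fermionic coefficients. Section~C proves part (ii) of Theorem~\ref{theo:short}, and Sec.~D proves the sum rule.

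\subsection*{A. Generating function of a Gaussian channel}

Let $\bv\in[0,1)^M$. The thermal state $\tau_v=(1-v)\sum_nv^n\proj n$ has zero mean and covariance matrix $\xi\,\id_2$, with $\xi=(1+v)/(1-v)$. Following Ref.~\cite{JC21}, we write the GF as an overlap,
\begin{equation}
f(\bv)\prod_s(1-v_s)=\mathrm{Tr}\Big[\Phi\Big(\bigotimes_{s\ \inn}\tau_{v_s}\Big)\bigotimes_{s\ \out}\tau_{v_s}\Big].
\end{equation}
Two Gaussian states whose means differ by $d$ and whose covariance matrices add up to $\Gamma$ have overlap $e^{-d^T\Gamma^{-1}d}/\sqrt{\det(\Gamma/2)}$, as follows from integrating the product of their Wigner functions. In our case,
\begin{equation}\label{eq:Gamma}
\Gamma=Y+L\,\Xi\,L^T=\Sigma+2LGL^T,\qquad\Xi\coloneqq\bigoplus_s\xi_s\id_2,\qquad G\coloneqq V(\id-V)^{-1}.
\end{equation}
From $2L^T\Sigma^{-1}L=\id-H$, we get $\id+2L^T\Sigma^{-1}LG=(\id-HV)(\id-V)^{-1}$. Sylvester's determinant identity and the Woodbury identity then give
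\begin{equation}
\det\Gamma=\frac{\Delta\,\det\Sigma}{\prod_s(1-v_s)^2},\qquad
\Gamma^{-1}=\Sigma^{-1}-2\Sigma^{-1}L\,V(\id-HV)^{-1}L^T\Sigma^{-1}.
\end{equation}
This proves Eq.~\eqref{eq:GF} on $[0,1)^M$, with $P_\bz=e^{-d^T\Sigma^{-1}d}/\sqrt{\det(\Sigma/2)}$. Since $0\le P_\bn\le1$, both sides are analytic near the origin, so the identity also holds for the power series.

Separating inputs from outputs, we have
\begin{equation}\label{eq:blocks}
H=\begin{pmatrix}\id-2X^T\Sigma^{-1}X&2X^T\Sigma^{-1}\\2\Sigma^{-1}X&\id-2\Sigma^{-1}\end{pmatrix},\qquad
\gamma_\out=\sqrt2\,\Sigma^{-1}d,\qquad Y=\Sigma-\id-XX^T .
\end{equation}
Thus $\Sigma$, $X$, $Y$ and $d$ can be read off successively from $H$ and $\gamma$. In particular, $H$ is block diagonal for a partition of the ports exactly when $X$ and $Y$ are, that is, when $\Phi$ is a tensor product for this partition.

Write $J=J_\inn\oplus J_\out$. The rotations in Eq.~\eqref{eq:cov} act in phase space as $e^{\varphi J_\inn}$ and $e^{\varphi J_\out}$. Two Gaussian channels coincide exactly when their triples $(X,Y,d)$ do. Hence Eq.~\eqref{eq:cov} is equivalent to
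\begin{equation}\label{eq:covXY}
J_\out X=XJ_\inn,\qquad J_\out Y=YJ_\out,\qquad J_\out d=0 .
\end{equation}
These relations give $J_\out L=LJ$ and, by transposition, $L^TJ_\out=JL^T$. Then $J_\out$ commutes with $\Sigma$, and Eq.~\eqref{eq:J} follows from Eq.~\eqref{eq:H}. Conversely, assume Eq.~\eqref{eq:J}. The lower right block of $H$ shows that $J_\out$ commutes with $\Sigma$, and the lower left block then gives $J_\out X=XJ_\inn$. The last two relations of Eq.~\eqref{eq:blocks} give the rest of Eq.~\eqref{eq:covXY}.

\subsection*{B. Fermionic coefficients of a Bogoliubov transformation}

Here $Y=0$ and $X\Omega X^T=\Omega$, with $\Omega=\epsilon^{\oplus N}$. In terms of the squeezing parameters $r_a$ of the Bloch-Messiah decomposition~\cite{Weedbrook}, $P_\bz=\prod_a1/\cosh r_a=1/|\det\alpha|$. The matrix $H=\id-2L^T(LL^T)^{-1}L$ is a reflection. It equals $+1$ on $\Lambda\coloneqq\ker L=\{(r,Xr)\}$ and $-1$ on $\Lambda^\perp$, the range of $L^T$. Both spaces have dimension $2N$, so $H^2=\id$ and $\det H=1$.

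We use the complex coordinates $\phi=(a_\inn^*,a_\out)\in\mathbb{C}^{2N}$, where $a=(q+ip)/\sqrt2$. Multiplication of $\phi$ by $i$ is represented by the real matrix $\tilde\Omega=\Omega\oplus(-\Omega)$. Since $L\tilde\Omega L^T=X\Omega X^T-\Omega=0$, this matrix exchanges $\Lambda^\perp$ and $\Lambda$, so it anticommutes with $H$. In other words, $H$ is antilinear, and $H\phi=A\phi^*$ for some complex matrix $A$. The symmetry of $H$ gives $A=A^T$, and $H^2=\id$ gives $AA^*=\id$. Hence $A$ is unitary.

To identify $A$, note that $a_\out=\alpha a_\inn+\beta a_\inn^*$ on $\Lambda$. The matrix $\alpha$ is invertible because $\alpha\alpha^\dagger=\id+\beta\beta^\dagger$. Solving this relation and its conjugate gives
\begin{equation}
a_\inn^*=-(\alpha^*)^{-1}\beta^*a_\inn+(\alpha^*)^{-1}a_\out^*,\qquad
a_\out=\big[\alpha-\beta(\alpha^*)^{-1}\beta^*\big]a_\inn+\beta(\alpha^*)^{-1}a_\out^* .
\end{equation}
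The right-hand sides define an antilinear map of $\phi$ that agrees with $H$ on $\Lambda$, and hence on $\Lambda+i\Lambda=\mathbb{C}^{2N}$. This yields Eq.~\eqref{eq:A}, where we used $A=A^T$ to simplify the lower left block.

Let $Z=\mathrm{diag}(v_s)$. In the coordinates $(\phi,\phi^*)$,
\begin{equation}\label{eq:CB}
\Delta=\det\begin{pmatrix}\id&-ZA\\-ZA^*&\id\end{pmatrix}=\det\big(\id-ZAZA^\dagger\big)
=\sum_\bk(-1)^{|\bk|}\bv^\bk\det\big(AZA^\dagger\big)_{\bk,\bk}.
\end{equation}
By the Cauchy-Binet formula, $\det(AZA^\dagger)_{\bk,\bk}=\sum_\bj F^{(\bj)}_\bk\bv^\bj$, which proves Eq.~\eqref{eq:DeltaF}. The same expansion is applied to passive interferometers in Ref.~\cite{JC26}.

Suppose now that there is a phase symmetry with all $\kappa_s=\pm1$. Then $J\tilde\Omega$ anticommutes with $H$. It equals $-\id_2$ on the ports of $\cS_+$ and $\id_2$ on those of $\cS_-$. So $A_{st}=0$ whenever $s$ and $t$ lie in the same set. Ordering the ports as $(\cS_+,\cS_-)$, we have
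\begin{equation}
A=\begin{pmatrix}0&W^T\\W&0\end{pmatrix},\qquad
\Delta=\det\big(\id-Z_+W^TZ_-W^*\big)\,\det\big(\id-Z_-WZ_+W^\dagger\big),
\end{equation}
where $Z_\pm$ is the restriction of $Z$ to $\cS_\pm$. The unitarity of $A$ forces $W$ to be square and unitary. Expanding as in Eq.~\eqref{eq:CB}, both factors equal $\sum_{\bj,\bk}(-1)^{|\bj|}|\det W_{\bk,\bj}|^2\bv^{\bj+\bk}$. This polynomial is therefore $Q$, and Eq.~\eqref{eq:recSym} is the coefficient of $\bv^\bn$ in $Qf=P_\bz$.

\subsection*{C. Uniqueness of the recurrence without phase symmetry}

We prove part (ii) of Theorem~\ref{theo:short}. Since $\gamma=0$ and there is no phase symmetry, we are in case (b) of Lemma~\ref{lem:factor}.

We first show that every irreducible factor $u$ of $\Delta$ depends on every variable. If not, by connectedness there is an edge $\{t,t'\}$ such that $u$ depends on $v_t$ but not on $v_{t'}$. From $H^2=\id$ and $\det H=1$, we have $\Delta=\det(V-H)$. In the factorization $\Delta=u\cdot(\Delta/u)$, take successively the leading coefficient in each variable other than $v_t$ and $v_{t'}$. This gives
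\begin{equation}
\det\mathcal M=u_1u_2,\qquad
\mathcal M\coloneqq\begin{pmatrix}v_t\id_2-H_{tt}&-H_{tt'}\\-H_{t't}&v_{t'}\id_2-H_{t't'}\end{pmatrix},
\end{equation}
where $u_1$ comes from $u$ and is a polynomial in $v_t$ alone. Both $\Delta$ and $\det\mathcal M$ have degree two in $v_t$, so neither factor has lost degree in $v_t$. Hence $u_1$ has a root $c$, and $\det\mathcal M=0$ at $v_t=c$ for all $v_{t'}$. The coefficient of $v_{t'}^2$ shows that $c$ is an eigenvalue of $H_{tt}$, so $c$ is real.

Let $\psi\ne0$ be a null vector of $\mathcal M$ at $(v_t,v_{t'})=(c,i)$. Then $0=\mathrm{Im}(\psi^\dagger\mathcal M\psi)=\|\psi_{t'}\|^2$, and the second block row gives $H_{t't}\psi_t=0$. But $H_{t't}$ represents the map $z\mapsto A_{t't}z^*$ with $A_{t't}\ne0$, so it is invertible. Thus $\psi=0$, a contradiction.

It follows that $\Delta$ and $\theta_s\Delta$ are coprime. Indeed, modulo an irreducible factor $u$, we have $\theta_s\Delta\equiv(\Delta/u)\,v_s\,\partial_su$. The polynomial $u$ divides none of these three factors, because it is not repeated in $\Delta$, it has a nonzero constant term, and it depends on $v_s$.

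Now put $a=\sum_\bk a_\bk\bv^\bk$ and $b=\sum_\bk(b_\bk+k_sa_\bk)\bv^\bk$. The left-hand side of the assumed relation is the coefficient of $\bv^\bn$ in
\begin{equation}
(a\,\theta_s+b)f=\Big(b-\frac{a\,\theta_s\Delta}{2\Delta}\Big)f .
\end{equation}
This series is annihilated by $\partial^m$ for some $m$. By Lemma~\ref{lem:inj}, the rational function in parentheses must vanish, so $2b\Delta=a\,\theta_s\Delta$. By coprimality, $a=2R\Delta$ and $b=R\,\theta_s\Delta$ for some polynomial $R$. The relation is therefore $R$ times Eq.~\eqref{eq:ode}. Each monomial of $R$ contributes one translate of Eq.~\eqref{eq:recBogo}.~$\square$

\subsection*{D. Sum rule}

For a Bogoliubov transformation, Eq.~\eqref{eq:Gamma} gives $f\prod_s(1-v_s)=2^N\det(L\,\Xi\,L^T)^{-1/2}$. This is homogeneous of degree $-N$ in the $2N$ variables $\xi_s$. Since $\xi_s\,\partial/\partial\xi_s=\frac12(1-v_s^2)\partial_s$, Euler's identity reads
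\begin{equation}
\frac12\sum_{s=1}^{2N}\big[(1-v_s^2)\partial_s-(1+v_s)\big]f=-Nf,\qquad\text{that is,}\qquad
\sum_{s=1}^{2N}\big[(1-v_s^2)\partial_s-v_s\big]f=0 .
\end{equation}
The coefficient of $\bv^\bn$ in the last relation is Eq.~\eqref{eq:sumrule}.

\end{document}
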